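\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\def\Z{\mathbb Z}\def\N{\mathbb N}\def\R{\mathbb R}
\def\P{\mathbb P}\def\E{\mathbb E}\def\LL{\mathbb L}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cH{\mathcal H}
\def\cK{\mathcal K}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\Op{O_{\prec}}

\begin{document}

\title{Random Walk on Random Walks:\\ the Quenched Invariance Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nearest-neighbour walker on $\Z$ moves in a Poisson cloud of independent lazy random walks of density $\rho$. It steps to the right with probability $p_\bullet$ from occupied sites and $p_\circ$ from vacant sites. For distinct $p_\circ,p_\bullet\in(0,1)$ and all densities but at most one, we prove an invariance principle for almost every realisation of the cloud. The centring has to be random, and it is an explicit linear statistic of the initial configuration. The speed $v(\rho)$ is continuously differentiable with $v'\neq0$, and the annealed variance exceeds the quenched one by exactly $\rho v'(\rho)^2/|v(\rho)|$. The proof does not use regeneration times, and it also removes the ellipticity assumption from the known limit theorems at high and low density.

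\medskip\noindent{\it MSC} 2020. Primary 60K37, 60F17; Secondary 60K35, 82C22.
\end{abstract}

\section{Introduction and main results}

{\bf Background.}
Conservative particle systems forget their past only at a polynomial rate, which makes them a demanding test for the theory of random walks in dynamic random environments. For a Poisson cloud of independent random walks on $\Z$, Hil\'ario, den Hollander, dos Santos, Sidoravicius and Teixeira \cite{HHSST} proved a law of large numbers, an invariance principle and a large deviation bound at high density. Low densities were treated in \cite{low}, and higher dimensions in \cite{high,BV}. The work of Hil\'ario, Kious and Teixeira \cite{HKT} and of Conchon-Kerjan, Kious and Rodriguez \cite{CKR} extended the one-dimensional law of large numbers and invariance principle to all densities but at most one; see also \cite{CKP}.

These one-dimensional invariance principles have two limitations. First, they are annealed, so they do not describe the walker in a given environment. Second, they rest on regeneration times, which are built under an ellipticity assumption. This assumption is why the case $p_\bullet=0$ is left open in \cite{low} and why boundary values of the jump probabilities are excluded in \cite{HKT}.

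In rapidly mixing environments a quenched invariance principle typically holds with a deterministic centring \cite{RAS,DKL}. In static one-dimensional environments the centring must depend on the environment \cite{Go,Pe}. We show that the Poisson cloud behaves like a static environment in this respect, although it is in motion: of all the randomness in the cloud, only the conserved density contributes to the centring. The closest result that we know for a conservative system is due to Jara and Menezes \cite{JM}. For a walker on the exclusion process with rates that vary with the scaling parameter, they obtain a Brownian motion plus a Gaussian process generated by the density field. Here all parameters are fixed and the convergence is almost sure.

\medskip\noindent{\bf Model.}
Fix $q\in(0,1)$. A lazy walk makes steps $-1,0,1$ with probabilities $\frac{1-q}2,q,\frac{1-q}2$. Let $P_x$ be the law of a two-sided lazy walk $(w(k))_{k\in\Z}$ with $w(0)=x$, and let $\mu=\sum_{x\in\Z}P_x$. The environment $\omega$ is a Poisson point process with intensity $\rho\mu$, whose points are called \emph{particles}. Write $N(x,k)$ for the number of particles at site $x$ at time $k$, and put
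\[
p(x,k)=p_\bullet\ \text{ if }N(x,k)\ge1,\qquad p(x,k)=p_\circ\ \text{ if }N(x,k)=0 .
\]
Under the \emph{quenched law} $P^\omega$, the walker $X$ starts at $0$ and jumps from $x$ at time $k$ to $x+1$ with probability $p(x,k)$, and to $x-1$ otherwise. Averaging over $\omega$ gives the \emph{annealed law} $\P=\P^\rho$. Processes are extended to real times by linear interpolation, and $B,B'$ denote independent standard Brownian motions.

For distinct $p_\circ,p_\bullet\in(0,1)$ there is at most one \emph{critical density} $\rho_c$, at which the direction of motion changes (see Remark~\ref{r:known}). If there is none, then the condition $\rho\ne\rho_c$ below is void.

\begin{theorem}\label{t:main}
Let $p_\circ,p_\bullet\in[0,1]$ be distinct, and assume one of the following:
\begin{enumerate}[\rm(I)]
\item $p_\circ,p_\bullet\in(0,1)$ and $\rho\neq\rho_c$;
\item $p_\bullet\neq\frac12$ and $\rho$ is large enough;
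\item $p_\circ\neq\frac12$ and $\rho>0$ is small enough;
\item $(p_\circ-\frac12)(p_\bullet-\frac12)>0$ and $\rho>0$ is arbitrary.
\end{enumerate}
Then there are $v=v(\rho)\neq0$, $\hat\sigma\ge0$ and $\gamma>1$ with the following properties.

\medskip\noindent{\rm(a)} For every $\varepsilon>0$ there is $c>0$ such that
\[
\P\Big(\max_{k\le n}|X_k-kv|>n^{1/2+\varepsilon}\Big)\le c^{-1}e^{-c\log^\gamma n}\qquad\forall\,n\in\N .
\]
In particular, $X_n/n\to v$ almost surely.

\medskip\noindent{\rm(b)} The speed is continuously differentiable near $\rho$. Its derivative $v'=v'(\rho)$ is non-zero and has the sign of $p_\bullet-p_\circ$.

\medskip\noindent{\rm(c)} Let $I_k$ be the set of non-zero integers between $0$ and $kv$, and put
\begin{equation}\label{e:Z}
Z_k=kv+\frac{v'}{|v|}\sum_{x\in I_k}\big(N(x,0)-\rho\big).
\end{equation}
Under $\P$, the pair $n^{-1/2}(X_{nt}-Z_{nt},\,Z_{nt}-ntv)_{t\ge0}$ converges in distribution to $(\hat\sigma B,\sqrt{\rho v'^2/|v|}\,B')$. Hence the annealed invariance principle holds with variance
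\begin{equation}\label{e:var}
\sigma^2=\hat\sigma^2+\frac{\rho\,v'(\rho)^2}{|v(\rho)|}>0 .
\end{equation}

\noindent{\rm(d)} If $\{p_\circ,p_\bullet\}\neq\{0,1\}$, then $\hat\sigma>0$ and, for almost every $\omega$,
\begin{equation}\label{e:quenched}
\Big(\frac{X_{nt}-Z_{nt}}{\hat\sigma\sqrt n}\Big)_{t\ge0}\ \Longrightarrow\ B\qquad\text{under }P^\omega .
\end{equation}
Moreover, for some $\eta>0$, almost surely
\begin{equation}\label{e:moments}
E^\omega X_n=Z_n+O(n^{1/2-\eta}),\qquad \Var^\omega X_n=\hat\sigma^2n+O(n^{1-\eta}).
\end{equation}
For any deterministic sequence $(c_n)$, the quenched laws of $(X_n-c_n)/\sqrt n$ are almost surely not tight.
\end{theorem}

The only input from earlier work on the model is the following condition, introduced in \cite{HHSST}.

\begin{definition}\label{d:bal}
The walker is ballistic to the right at density $\rho$ if there are $u\in(0,1)$, $c>0$ and $\gamma>1$ such that
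\begin{equation}\label{e:bal}
\P^\rho\big(\exists\,k\in\N\colon X_k<uk-L\big)\le c^{-1}e^{-c\log^\gamma L}\qquad\forall\,L\in\N .
\end{equation}
It is ballistic to the left if the same holds for $-X$.
\end{definition}

\begin{theorem}\label{t:ann}
Let $p_\circ,p_\bullet\in[0,1]$ be distinct. If the walker is ballistic to the right throughout an open interval of densities, then {\rm(a)--(c)} hold on that interval.
\end{theorem}

\begin{theorem}\label{t:que}
Under the same assumptions, {\rm(d)} holds on that interval.
\end{theorem}

\begin{remark}\label{r:known}
Ballisticity is known in each of the cases {\rm(I)--(IV)}. For $0<p_\circ<p_\bullet<1$, it is shown in {\rm\cite{HKT}} that there are $\rho_-\le\rho_+$ in $[0,\infty]$ such that the walker is ballistic to the left for $\rho<\rho_-$ and to the right for $\rho>\rho_+$. By {\rm\cite{CKR}}, $\rho_-=\rho_+$, and this value is $\rho_c$. See also {\rm\cite{CKP}} for another proof. If $p_\bullet>\frac12$ and $p_\circ<p_\bullet$, then \eqref{e:bal} holds for large $\rho$ by {\rm\cite[Section 3]{HHSST}}. If $p_\bullet\le\frac12<p_\circ$, then it holds for small $\rho$ by {\rm\cite{low}}. If both probabilities exceed $\frac12$, then it follows by comparison with a homogeneous walk. The remaining cases are mirror images of these.
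\end{remark}

Reflecting space replaces $(p_\circ,p_\bullet)$ by $(1-p_\circ,1-p_\bullet)$. Theorem~\ref{t:main} therefore follows from Theorems~\ref{t:ann}--\ref{t:que} and Remark~\ref{r:known}.

\medskip\noindent{\bf Comments.}

\noindent{\bf 1.} Parts (a) and (c) contain the main theorem of \cite{HHSST}, and case (II) drops its ellipticity hypothesis. Case (III) includes the value $p_\bullet=0$ left open in \cite{low}. The exception in (d) cannot be removed, since $X$ is a function of $\omega$ when $\{p_\circ,p_\bullet\}=\{0,1\}$.

\medskip\noindent{\bf 2.} Formula \eqref{e:Z} has a simple reading. In time $n$ the particles move a distance of order $\sqrt n$, so a ballistic walker meets an essentially frozen density profile $\rho+\varphi(x)$. Solving $\dot x=v+v'\varphi(x)$ to first order gives \eqref{e:Z}. The content of (d) is that every other feature of the environment is averaged out by the randomness of the walker.

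\medskip\noindent{\bf 3.} We prove nothing at $\rho=\rho_c$. For boundary values of $p_\circ,p_\bullet$ at intermediate densities, outside case (IV), our results are conditional on ballisticity.

\medskip\noindent{\bf 4.} Several classical ideas enter the proof. The reduction of a quenched limit theorem to two walkers in one environment is due to Bolthausen and Sznitman \cite{BS}. We also use martingale approximation in the manner of Gordin \cite{Gor}, Lindeberg's replacement method, and the dual of a coalescing family of paths, as in \cite{TW}. The graphical construction is that of \cite{HHSST}. The main new step is Lemma~\ref{l:core}, which identifies what one walker can tell a later one about the environment.

\medskip\noindent{\bf Organization of the paper.}
Section~\ref{s:pre} sets up the construction and a comparison lemma that replaces regeneration. Section~\ref{s:ann} proves Theorem~\ref{t:ann}, except for $v'\ne0$. Section~\ref{s:piv} proves this, together with a lower bound on the quenched variance. Section~\ref{s:que} proves Theorem~\ref{t:que}. Two standard estimates are given in Appendices~\ref{a:lin}--\ref{a:hel}.

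\section{Preliminaries}\label{s:pre}

We first construct walkers from all starting points on one space (Section~\ref{ss:con}). We then fix notation for error terms (Section~\ref{ss:typ}) and compare walkers started at nearby times (Section~\ref{ss:comp}).

\subsection{Graphical construction}\label{ss:con}

Let $U=(U_{x,k})_{(x,k)\in\Z^2}$ be i.i.d.\ uniform variables on $[0,1]$, independent of $\omega$, and keep the symbol $\P$ for the joint law. The \emph{arrow} at $(x,k)$ is $\chi(x,k)=1$ if $U_{x,k}\le p(x,k)$, and $\chi(x,k)=-1$ otherwise. The walker from $z=(x,s)$ is given by
\[
X^z_s=x,\qquad X^z_{k+1}=X^z_k+\chi(X^z_k,k),\quad k\ge s .
\]
The lower index is thus absolute time, and $X=X^{(0,0)}$.

The law of $(\omega,U)$ is invariant under translations of $\Z^2$ and under reflection of either axis. Walkers started in $\LL=\{(x,s)\colon x+s\text{ even}\}$ cannot cross, because they coalesce when they meet. Adding particles moves every walker weakly to the right if $p_\bullet>p_\circ$, and weakly to the left if $p_\bullet<p_\circ$.

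From now on the hypothesis of Theorem~\ref{t:ann} is in force, and $\rho$ lies in a compact subinterval. By monotonicity, \eqref{e:bal} holds there with a single choice of $u,c,\gamma$. All constants below are uniform on this subinterval.

Define the centred height function
\[
h(x,k)=\sum_{w\in\omega}\big(\mathbf 1\{w(k)\le x\}-\mathbf 1\{w(0)\le0\}\big)-\rho x .
\]
For $z=(x,s)$ and $y\ge x$, let $T^z(y)$ be the first time at which $X^z$ hits $y$, and put
\[
V^z(y)=\big(T^z(y)-s,\ h(y,T^z(y))-h(x,s)\big).
\]
The second coordinate is the net number of particles overtaken on the way, minus $\rho(y-x)$. For $z=(0,0)$ we write $V(y)=(T(y),H(y))$. Then $V^z(y)$ has the law of $V(y-x)$.

A walker \emph{sees} a particle at time $k$ if they are within distance $2$ at that time. A particle that crosses the walker during a step is seen at both ends of the step. Hence $V^z(y)$ does not change if we delete or insert particles, or parts of trajectories, that the walker does not see before it hits $y$.

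\subsection{Typical behaviour}\label{ss:typ}

Throughout, $n$ is a large parameter. An event is \emph{negligible} if its probability is at most $Ce^{-c\log^\gamma n}$, and its complement is said to hold \emph{typically}. We write
\[
Y\prec a\quad\text{or}\quad Y=\Op(a)
\]
if, for every $\varepsilon>0$, typically $|Y|\le n^\varepsilon a$. For deterministic $Y$ this means $|Y|\le C_\varepsilon n^\varepsilon a$. The scale $a$ is always at least a fixed negative power of $n$.

Every moment of each variable below is bounded by a power of $n$. For hitting times this follows from \eqref{e:bal}, and auxiliary variables are set to $0$ when they are undefined or exceed $n^2$. Negligible events therefore contribute less than any power of $n$ to expectations. We use two rules freely:
\begin{itemize}
\item The relation $\prec$ is preserved by products, by maxima over polynomially many terms, and by conditional expectations (use Markov's inequality).
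\item If a martingale has increments $\prec a$, then its oscillation over $K\le Cn$ steps is $\prec a\sqrt K$. To see this, truncate the increments at $n^\varepsilon a$, recentre them, and apply Azuma's inequality.
\end{itemize}

\begin{lemma}\label{l:typ}
Let $\Lambda=[-n^2,n^2]^2$. The following bounds hold simultaneously for all $z=(x,s)\in\Lambda$, all $(x',s')\in\Lambda$, and all particles $w$ that visit $\Lambda$:
\begin{align}
X^z_k&\ge x+u(k-s)-\Op(1)&&\forall\,k\ge s,\label{e:T1}\\
|w(k)-w(s)|&\prec|k-s|^{1/2}\log(2+|k-s|)&&\forall\,k\in\Z,\label{e:T2}\\
|h(x',s')-h(x,s)|&\prec|x'-x|^{1/2}+|s'-s|^{1/4}.\label{e:T3}
\end{align}
In particular, $|w(k)-w(s)|\le\eta|k-s|+\Op(1)$ for each fixed $\eta>0$.
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{e:bal}, Hoeffding's inequality and union bounds. The increment in \eqref{e:T3} is the centred difference of two Poisson variables, which count the particles that cross in each direction. Their total mean is at most $\rho(|x'-x|+|s'-s|^{1/2})$, so Bernstein's inequality applies.
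\end{proof}

\subsection{A comparison lemma}\label{ss:comp}

Two walkers started close together may end far apart. On average they do not, because they are ordered and their laws are translates of each other.

\begin{lemma}\label{l:comp}
Fix $\eta>0$. Let $0\le x\le y\le3n$, let $d\le n$ be a positive even integer, and let $\cF$ be a sigma-algebra. Let $s$ be an $\cF$-measurable time with $z=(x,s)\in\LL$, and put $z'=(x,s+d)$. Let $(\hat\omega,\hat U)$ have law $\P$ and be independent of $\cF$, and mark quantities computed from it by a hat. Suppose that typically
\[
s+n^\eta\le T(x)\le s+d-n^\eta,\qquad V^z(y)=\hat V^z(y),\qquad V^{z'}(y)=\hat V^{z'}(y).
\]
Then $\E\big[\,|V(y)-V(x)-\hat V^z(y)|\ \big|\ \cF\big]\prec d$.
\end{lemma}

\begin{proof}
By \eqref{e:T1}, typically $X^z_{T(x)}\ge x$ and $X_{s+d}\ge x$. Since walkers do not cross, typically
\[
0\le T(y)-T^z(y)\le\hat T^{z'}(y)-\hat T^z(y).
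\]
By translation invariance, the right-hand side has conditional mean $d$. Together with $|T(x)-s|\le d$, this bounds the first coordinate. By \eqref{e:T3}, the error in the second coordinate is $\prec|T(y)-T^z(y)|^{1/4}+d^{1/4}$.
\end{proof}

\section{Proof of Theorem~\ref{t:ann}: Almost additivity}\label{s:ann}

Section~\ref{ss:restart} shows that $V$ has independent increments up to a small error. Section~\ref{ss:gauss} deduces a Gaussian approximation. Section~\ref{ss:pos} returns from hitting times to positions and differentiates the speed.

\subsection{Restarting the walker}\label{ss:restart}

Let $\cF_x$ be generated by the path of $X$ up to time $T(x)$ and by the full trajectories of the particles seen by then. This is a filtration to which $V$ is adapted.

\begin{lemma}\label{l:restart}
For $0\le x\le y\le n$ and $\varepsilon\in(0,\frac12)$ there is a vector $\hat V$, independent of $\cF_x$ and distributed as $V(y-x)$, such that
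\[
\E\big[\,|V(y)-V(x)-\hat V|\ \big|\ \cF_x\big]\prec n^\varepsilon .
\]
\end{lemma}

\begin{proof}
The event that $X$ follows a given path depends only on the particles that visit this path and on the values of $U$ along it. Given the path up to time $s=T(x)$, resample those values of $U$, and resample the Poisson process on the set of trajectories that this path would see. The result $(\hat\omega,\hat U)$ has law $\P$ and is independent of $\cF_x$.

Put $a=2\lceil n^\varepsilon\rceil$, $d=2\lceil2a/u\rceil$, $z=(x+a,s)$ and $z'=(x+a,s+d)$. By \eqref{e:T1}, typically $s+a\le T(x+a)\le s+d/2$, and
\[
X_j\le x-u(s-j)+\Op(1)\qquad\forall\,j\le s .
\]
By Lemma~\ref{l:typ}, applied to $\omega$ and $\hat\omega$, every removed or inserted particle therefore satisfies
\[
w(k)\le x+\tfrac18u(k-s)+\Op(1)\qquad\forall\,k\ge s .
\]
At time $k$ the walkers from $z$ and $z'$ are to the right of $x+a+u(k-s-d)_+-\Op(1)$. So typically they see none of these particles. They also use $U$ only at times $\ge s$.

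Lemma~\ref{l:comp} now applies to the sites $x+a$ and $y+a$. Take $\hat V=\hat V^z(y+a)$, and note that $V(x+a)-V(x)\prec a$ and $V(y+a)-V(y)\prec a$.
\end{proof}

\subsection{Gaussian approximation}\label{ss:gauss}

\begin{proposition}\label{p:gauss}
There are $v\in[u,1]$ and a covariance matrix $\Sigma$ with $\Sigma_{22}=\rho$ such that $\bar V(x)=V(x)-(x/v,0)$ satisfies
\begin{gather}
\E\bar V(n)\prec1,\qquad \Cov V(n)=n\Sigma+\Op(n^{3/4}),\label{e:mean}\\
\bar V(y)-\bar V(x)\prec|y-x|^{1/2}\qquad\forall\,0\le x,y\le n.\label{e:md}
\end{gather}
Let $\theta=1/400$. For large $n$, the process $\bar V$ can be coupled with a Brownian motion $\mathbf B$ of covariance $\Sigma$ so that
\begin{equation}\label{e:strong}
\P\Big(\max_{x\le n}|\bar V(x)-\mathbf B(x)|>n^{1/2-\theta}\Big)\le n^{-\theta}.
\end{equation}
\end{proposition}

\begin{proof}
We use an elementary fact. If $|f(x+y)-f(x)-f(y)|\le C(x+y)^\eta$ on $\N$, with $0<\eta<1$, then $f(x)=\lambda x+O(x^\eta)$ for some $\lambda$. Indeed, $2^{-j}f(2^jx)$ converges to an additive function within $O(x^\eta)$ of $f(x)$.

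By Lemma~\ref{l:restart}, this applies to $f=\E V$ with every $\eta>0$. The first coordinate of $\lambda$ lies in $[1,1/u]$, and we call it $1/v$. The second vanishes, since $H(n)\prec\sqrt n$ by \eqref{e:T3}. This gives the first part of \eqref{e:mean}.

By Lemma~\ref{l:restart} again, the martingale
\[
D_x=\E[V(n)\mid\cF_x]-\E V(n),\qquad 0\le x\le n,
\]
satisfies $D_x=\bar V(x)+\Op(1)$. Its increments are $\prec1$ by \eqref{e:T1} and \eqref{e:T3}, and \eqref{e:md} follows.

Let $e=V(y)-V(x)-\hat V$ be the error in Lemma~\ref{l:restart}. By \eqref{e:md}, $e\prec|y-x|^{1/2}$, so
\begin{equation}\label{e:L2}
\E\big[|e|^2\mid\cF_x\big]\prec n^\varepsilon|y-x|^{1/2}.
\end{equation}
By the Cauchy--Schwarz inequality, $f=\Cov V$ is then almost additive for every $\eta>3/4$. This completes \eqref{e:mean}. Since $H(n)=h(n,0)+\Op(n^{1/4})$, we have $\Sigma_{22}=\rho$.

Finally, let $K=\lceil\sqrt n\rceil$ and $x_j=\lfloor jn/K\rfloor$. By \eqref{e:mean} and \eqref{e:L2}, the conditional covariance of $D_{x_{j+1}}-D_{x_j}$ given $\cF_{x_j}$ is $(n/K)(\Sigma+\Op(n^{-1/8}))$. Apply Lemma~\ref{l:lin} with $\alpha=1/8$, and use \eqref{e:md} between the points $x_j$. The bounded-Lipschitz distance between the laws of $(n^{-1/2}\bar V(nt))_{t\le1}$ and $\mathbf B$ is then $\prec n^{-1/160}$. The Prokhorov distance is at most a constant times the square root of this. The Strassen--Dudley coupling theorem \cite[Section 11.6]{Du} gives \eqref{e:strong}.
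\end{proof}

Put
\[
\beta=\Sigma_{12}/\rho,\qquad\kappa^2=\Sigma_{11}-\rho\beta^2,\qquad M(x)=T(x)-x/v-\beta H(x),
\]
and define $M^z(y)$ from $V^z(y)$ in the same way. With this choice of $\beta$, the coupling \eqref{e:strong} approximates $M$ and $H$ by \emph{independent} Brownian motions $B^M$ and $B^H$, with variances $\kappa^2$ and $\rho$.

\subsection{Positions and the derivative of the speed}\label{ss:pos}

Let $k\le n$ and $x=\max(X_k,0)$. By \eqref{e:T1}, $T(x)=k+\Op(1)$. Hence
\[
X_k-kv=-v\,(T(x)-x/v)+\Op(1)\prec\sqrt n,
\]
which proves (a). Using \eqref{e:md} to replace $x$ by $\lfloor kv\rfloor$, and then \eqref{e:T3}, we get
\begin{equation}\label{e:XT}
\begin{aligned}
X_k-kv&=-v\big(T(\lfloor kv\rfloor)-k\big)+\Op(n^{1/4}),\\
h(\lfloor kv\rfloor,0)&=H(\lfloor kv\rfloor)+\Op(n^{1/4}).
\end{aligned}
\end{equation}

The variable $X_n$ depends only on the particles with $|w(0)|\le2n$. Let $N_n$ be their number, and let $\nabla_wX_n$ be the change in $X_n$ caused by adding the trajectory $w$ to $\omega$. Differentiating the Poisson weights gives (see \cite[Chapter 19]{LP})
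\begin{equation}\label{e:russo}
\frac{d}{d\rho}\E^\rho X_n=\frac1\rho\Cov(X_n,N_n)=\int\E[\nabla_wX_n]\,\mu(dw).
\end{equation}
By (a) and \eqref{e:T2}, typically $X_n$ is unchanged if we delete the particles that start outside $J=[-n^{2/3},nv+n^{2/3}]$. These particles thus contribute $o(1)$ to the covariance. The particles that start in $J\setminus(0,nv]$ contribute $\Op(n^{1/2+1/3})$. By \eqref{e:XT} and \eqref{e:mean},
\[
\Cov(X_n,N_n)=-v\Cov\big(T(\lfloor nv\rfloor),H(\lfloor nv\rfloor)\big)+\Op(n^{5/6})=-\rho\beta v^2n+\Op(n^{5/6}).
\]
So the smooth functions $\rho\mapsto n^{-1}\E^\rho X_n$ converge to $v$, and their derivatives converge locally uniformly. It follows that $v$ is continuously differentiable, with
\[
v'=-\beta v^2 .
\]
Substituting this in \eqref{e:Z} and \eqref{e:XT}, we obtain, uniformly in $k\le n$,
\begin{equation}\label{e:XZ}
\begin{aligned}
X_k-Z_k&=-vM(\lfloor kv\rfloor)+\Op(n^{1/4}),\\
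Z_k-kv&=(v'/v)H(\lfloor kv\rfloor)+\Op(n^{1/4}).
\end{aligned}
\end{equation}
The convergence in (c) now follows from \eqref{e:strong}, with $\hat\sigma^2=v^3\kappa^2$. To complete the proof of Theorem~\ref{t:ann}, it remains to show that $v'$ is non-zero and has the stated sign. This is done in the next section.

\section{Non-degeneracy}\label{s:piv}

\begin{proposition}\label{p:nondeg}
There is $c>0$ such that the following hold for all large $n$.
\begin{enumerate}[\rm(i)]
\item $\operatorname{sign}(p_\bullet-p_\circ)\,\frac{d}{d\rho}\E^\rho X_n\ge cn$.
\item If $\{p_\circ,p_\bullet\}\neq\{0,1\}$, then $\E\Var^\omega X_n\ge cn$ and $\E\Var^\omega T(n)\ge cn$.
\end{enumerate}
\end{proposition}

Both bounds say that a local change along the path has a lasting effect on average. The difficulty is that this effect is carried by rare events, so one cannot discard local configurations just because they are unlikely. Section~\ref{ss:gaps} shows that they can be discarded nonetheless, and Section~\ref{ss:local} makes the local changes. The notation $\prec$ is used only at the end of the proof of (ii).

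\subsection{Forward and backward gaps}\label{ss:gaps}

A \emph{dual walker} at $(y,k)\notin\LL$ jumps to $(y-\chi(y,k-1),k-1)$. Dual walkers cross neither each other nor the walkers on $\LL$. After a rotation by the angle $\pi$, a dual walker is a walker in the arrow field $\chi(-x,-k-1)$, which has the same law as $\chi$. Thus dual walkers move ballistically to the left as time decreases.

Let $Y^\pm$ be the dual walkers from $(\pm1,0)$. For $t\ge0$ and $z=(x,s)\notin\LL$, put
\[
F_t=\tfrac12\big(Y^+_{-t}-Y^-_{-t}\big),\qquad G^z_t=X^{(x+1,s)}_{s+t}-X^{(x-1,s)}_{s+t}.
\]
Both are non-negative, and $\E F_t=1$ and $\E G^z_t=2$ by translation invariance. The walkers that start in $\LL$ at time $-t$ and pass through the origin are those that start between $Y^-$ and $Y^+$. There are exactly $F_t$ of them.

Let $\Lambda_m=[-m,m]^2$. For $m$ a power of two, let $E_m$ be the event that:
\begin{enumerate}[(E1)]
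\item for all $j\le m$, each walker started in $\Lambda_m$ advances to the right by at least $uj-m^{2/3}$ in its first $j$ steps, and each dual walker does so to the left;
\item each particle that visits $\Lambda_{3m}$ has oscillation at most $m^{2/3}$ on the time interval $[-3m,3m]$;
\item the diagonal $\{(j,j)\colon0\le j<m\}$ contains both an occupied and a vacant site.
\end{enumerate}
This event depends only on $U$ in $\Lambda_{3m}$ and on the particles that visit $\Lambda_{3m}$.

We have $\P(E_m^c)\le Cm^{-4}$. For (E1) and (E2) this follows from \eqref{e:bal} and Hoeffding's inequality. For (E3), take $\lfloor m^{1/4}\rfloor$ sites of the diagonal spaced $\lfloor m^{3/4}\rfloor$ apart. On (E2) no particle visits two of them. Given that no particle does so, their occupation numbers are independent Poisson variables, with means in $[\rho/2,\rho]$ for large $m$.

Let $m_*$ be the largest $m$ for which $E_m$ fails, or $0$ if there is none. On $\{m_*\le m\}$ the following hold for all $\ell,j\ge0$:
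\begin{equation}\label{e:good}
\parbox{0.85\textwidth}{walkers and dual walkers from $\Lambda_\ell$ advance by at least $uj-C(j+\ell+m)^{2/3}$ in $j$ steps, and particles that visit $\Lambda_\ell$ have oscillation at most $C(\ell+m)^{2/3}$ on $[-\ell,\ell]$.}
\end{equation}

\begin{lemma}\label{l:ui}
For all large $m$, all $z=(x,s)\in\Lambda_m\setminus\LL$ with $s\ge0$, and all $t,t'\ge0$,
\[
\E\big[F_tG^z_{t'};\ m_*=m\big]\le Cm^{-2}.
\]
\end{lemma}

\begin{proof}
Put $k_0=\lceil100m/u\rceil$, $\cK^+=\{(y,k)\colon k\ge k_0,\ y\ge uk/4\}$ and $\cK^-=-\cK^+$. At time $k_0$, launch two walkers from the points of $\LL$ just outside the interval $[uk_0/2,2k_0]$. At time $-k_0$, launch two dual walkers from just outside the opposite interval. By \eqref{e:good}, the following hold on $\{m_*\le m\}$ when $m$ is large:
\begin{itemize}
\item The launched walkers enclose the two walkers that define $G^z$, and use only arrows in $\cK^+$.
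\item The launched dual walkers enclose $Y^\pm$, and use only arrows in $\cK^-$.
\item No particle visits two of the three sets $\cK^+,\cK^-,\Lambda_{3m}$.
\end{itemize}
For the last point, note that such a particle would visit $\Lambda_\ell$ and travel at least $u\ell/8$ during $[-\ell,\ell]$, for some $\ell\ge k_0$. Call the event in the last point $\cN$. Then $\P(\cN)\ge\P(m_*\le m)\ge\frac12$.

Keep only the particles that visit $\cK^+$ and neither of the other two sets. In this environment, let $\hat G$ be the distance between the launched walkers at time $s+t'$, set to $0$ if either of them leaves $\cK^+$. If $s+t'\le k_0$, put $\hat G=2k_0+2$ instead. Define $\hat F$ in the same way from $\cK^-$.

The variable $\hat G$ is independent of $\cN$. If $s+t'>k_0$, then on $\cN$ it is at most the distance between the launched walkers in the full environment, which has mean at most $Cm$. Hence $\E\hat G\le Cm$, and likewise $\E\hat F\le Cm$. On $\{m_*=m\}$ we have $F_tG^z_{t'}\le\hat F\,\hat G\,\mathbf 1_{E_m^c}$, and the three factors are independent. The expectation is therefore at most $Cm^2\cdot m^{-4}$.
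\end{proof}

Let $R$ be a large power of two, and let $x_R$ be an odd integer within distance $1$ of $uR/2$. Put $z_1=(R-1,R)$ and $z_2=(x_R,R)$. Let $\cO$ be the event that:
\begin{enumerate}[(O1)]
\item $Y^+_k\le uk/2+R$ for all $k\le0$;
\item the diagonal $\{(j,j)\colon0\le j<R\}$ contains both an occupied and a vacant site;
\item $P^\omega(X_R>x_R)>0$.
\end{enumerate}
None of $\cO$, $F_t$, $G^{z_1}_{t'}$, $G^{z_2}_{t'}$ depends on the values of $U$ at times in $[0,R)$.

\begin{lemma}\label{l:FG}
If $R$ is large enough, then $\E[F_tG^z_{t'};\cO]\ge\frac12$ for $z\in\{z_1,z_2\}$ and all $t,t'\ge0$.
\end{lemma}

\begin{proof}
Let $m_*'$ be the analogue of $m_*$ centred at $z-(1,0)$. Since $F_0=1$ and $G_0=2$, Lemma~\ref{l:ui} provides an $m_0$, independent of $R,t,t'$, such that
\[
\E[F_t;\ m_*\le m_0]\ge\tfrac34,\qquad\E[G^z_{t'};\ m_*'\le m_0]\ge\tfrac32 .
\]
For a constant $C_0=C_0(m_0)$, put
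\[
\cK_-=\{(y,k)\colon k<0,\ y\le uk/2+C_0\},\qquad\cK_+=\{(y,k)\colon k\ge R,\ y\ge uk/2-C_0\}.
\]
Let $A_-$ be the event that $Y^\pm$ use only arrows in $\cK_-$. Let $A_+$ be the event that the two walkers defining $G^z$ use only arrows in $\cK_+$. By \eqref{e:good}, for suitable $C_0$, we have $\{m_*\le m_0\}\subset A_-$ and $\{m_*'\le m_0\}\subset A_+$.

Let $\cN$ now be the event that no particle visits both cones. A particle that does so travels at least $u\ell/4$ in some time $\ell\ge R$. On its way it comes within $3\ell$ of both the origin and $z$. For large $R$, each of the events $\{m_*\le m_0\}$ and $\{m_*'\le m_0\}$ therefore implies $\cN$. Given $\cN$, the arrows in the two cones are independent. Hence
\[
\E[F_tG^z_{t'}]\ge\frac{\E[F_t;A_-\cap\cN]\ \E[G^z_{t'};A_+\cap\cN]}{\P(\cN)}\ge\frac98 .
\]
By Lemma~\ref{l:ui}, the event $\{m_*\ge R\}$ contributes at most $CR^{-2}$ to the left-hand side. For large $R$, its complement is contained in $\cO$ up to a null set.
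\end{proof}

\subsection{Proof of Proposition~\ref{p:nondeg}}\label{ss:local}

Fix $R$ as in Lemma~\ref{l:FG}. For $0\le k\le n-R$, let $G_{(k)}$ and $\cO_{(k)}$ be $G^z_{n-k-R}$ and $\cO$ evaluated with $(X_k,k)$ as the origin. Summing over the values of $X_k$ and translating, we find
\begin{equation}\label{e:piv}
\E\big[G_{(k)};\cO_{(k)}\big]=\E\big[F_kG^z_{n-k-R};\cO\big]\ge\tfrac12 .
\end{equation}
Below we use coordinates centred at $(X_k,k)$. Every $R$-step path of positive quenched probability has quenched probability at least some $c_R>0$.

\medskip\noindent\emph{Proof of} (ii).
If $\min(p_\circ,p_\bullet)>0$, take $z=z_1$. The walker can then make $R$ steps to the right. On (O2) it can also fail to do so, since one of the two probabilities is less than $1$. Otherwise $\max(p_\circ,p_\bullet)<1$, and we take $z=z_2$. The walker can then make $R$ steps to the left, and on (O3) it can end to the right of $z_2$.

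In both cases, on $\cO_{(k)}$, the walker passes on each side of $z$ with quenched probability at least $c_R$. The quenched mean of $X_n$ is a non-decreasing function of the position at time $k+R$. Across $z$ it increases by $g_k=E^\omega[G_{(k)}\mid X_k]$. So whenever (O2) and (O3) hold, the quenched martingale $E^\omega[X_n\mid X_j]$ has conditional variance at least $cg_k^2$ between times $k$ and $k+R$. By \eqref{e:piv} and Jensen's inequality, this variance has mean at least $c/4$. Summing over multiples $k$ of $R$ gives the bound for $X_n$. The bound for $T(n)$ follows from \eqref{e:XT} at time $\lceil n/v\rceil$.

\medskip\noindent\emph{Proof of} (i).
The variable $\nabla_wX_n$ is either zero or has the sign of $p_\bullet-p_\circ$. By \eqref{e:russo}, it suffices to bound $\int\E|\nabla_wX_n|\,\mu(dw)$ from below. On $\cO_{(k)}$ we impose conditions on $w$, and on $U$ at times in $[0,R)$, as follows.
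\begin{itemize}
\item If $p_\bullet>p_\circ$, take $z=z_1$. Require $w(j)=j$ for $0\le j<R$, and $U\in(p_\circ,p_\bullet]$ along the diagonal. The walker follows the diagonal when $w$ is added. By (O2), it does not do so without $w$.
\item If $p_\circ>p_\bullet>0$, take $z=z_1$ and the same $w$. Require $U\le p_\bullet$ along the diagonal, except at its first vacant site, where $U\in(p_\bullet,p_\circ]$. The walker follows the diagonal without $w$, but not with it.
\item If $p_\bullet=0$, take $z=z_2$. Require $w(j)=-j$ for $0\le j<R$, and that the walker without $w$ ends to the right of $z_2$. With $w$, it makes $R$ steps to the left.
\end{itemize}
In each case, monotonicity gives $|\nabla_wX_n|\ge G_{(k)}$. This remains true if $w$ also affects the walker at other times.

Require in addition that $w(j)\ge uj/4$ for all $j\le0$. The admissible trajectories have $\mu$-measure at least $c$. Given $\omega$ and the other values of $U$, the condition on $U$ has probability at least $c$. By (O1), an admissible $w$ meets $X$ at time $k$ and not before time $k-4R/u$. Thus a given triple $(\omega,U,w)$ is counted for at most $4R/u+1$ values of $k$. Summing \eqref{e:piv} over $k$ proves (i).\qed

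\medskip
Part (i) completes the proof of Theorem~\ref{t:ann}.

\section{Proof of Theorem~\ref{t:que}: Two walkers}\label{s:que}

Assume that $\{p_\circ,p_\bullet\}\neq\{0,1\}$. Let $U'$ be an independent copy of $U$, and mark by a prime the quantities computed from $(\omega,U')$. We show that $M$ and $M'$ are asymptotically independent, at a polynomial rate. Section~\ref{ss:core} treats one short block of space, which the walkers cross at well separated times. Section~\ref{ss:mart} shows that most blocks are of this kind, and Section~\ref{ss:end} concludes.

Put $\delta=\theta/10$ and $\alpha=\delta/16$. Let $b,a,d$ be even integers within distance $1$ of
\[
n^{1/4+\delta},\qquad n^{1/4+\delta/2},\qquad n^{1/8+3\delta/8},
\]
respectively. Then $n^{1/4}\ll a\ll b$ and $\sqrt a\ll d\ll\sqrt b$, each by a power of $n$.

\subsection{Decorrelation in one block}\label{ss:core}

The two walkers overtake essentially the same particles. In the time between the two encounters, however, these particles diffuse. The second walker can then detect only a coarse version of $H$, and $M$ is nearly independent of that.

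\begin{lemma}\label{l:core}
Uniformly over integers $\tau\in[n^{1/2-\delta},n^{1/2+\delta}]$,
\[
\E\big[M(b)\,M'^{(0,\tau)}(b)\big]\prec bn^{-\delta}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Stopping the particles behind the first walker.}
Let $r=\lceil b^{3/5}\rceil$, and let $\zeta(w)$ be the first $k\in\Z$ with $w(k)\le kv-r$. This time is finite for $\mu$-almost every $w$, and $|w(\zeta)-(\zeta v-r)|\le2$. List the particles with $\zeta\ge0$ as $w_1,w_2,\dots$, in the order of their times $\zeta_1\le\zeta_2\le\cdots$, breaking ties at random.

Let $\cH_1$ be generated by $U$ and the stopped trajectories $(w_j(k))_{k\le\zeta_j}$, $j\in\N$. Let $\cH_2$ be generated by $U'$ and the particles with $\zeta<0$. These sigma-algebras are independent. Given both, the particles $w_j$ continue after the times $\zeta_j$ as independent lazy walks.

By Lemma~\ref{l:typ}, the particles that visit $\Lambda$ satisfy
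\begin{equation}\label{e:after}
w(k)\le kv-r+\Op(1)\qquad\text{for }k\ge\zeta(w),\ |k|\le n^2 .
\end{equation}
On the other hand, $X_k=kv+\Op(\sqrt b)$ up to time $T(4b)$, by (a). So typically $X$ sees no particle at or after its time $\zeta$, and $(V(y))_{y\le4b}$ coincides with an $\cH_1$-measurable process. Couple the latter with $(B^M,B^H)$ by \eqref{e:strong} at scale $4b$, using only independent extra randomness. Add $(B^M,B^H)$ to $\cH_1$. The independence properties above are preserved.

\medskip\noindent\emph{Step 2: Locating the stopped particles.}
If $w(k)\le kv-r$, then $\zeta(w)\le k$. By \eqref{e:after} and \eqref{e:T3}, the converse fails for only $\Op(1)$ particles. Hence, for $0\le k\le4b/v$,
\begin{align*}
\#\{j\colon\zeta_j\le k\}&=\rho kv+h(\lfloor kv\rfloor-r,k)-h(-r,0)+\Op(1)\\
&=\rho kv+H(\lfloor kv\rfloor)+\Op(\sqrt r),
\end{align*}
where the second equality uses \eqref{e:T3} and \eqref{e:md}. Let $J=\lceil3\rho b\rceil$. Typically $\zeta_J\le4b/v$, and each time $\zeta_j$ with $j\le J$ is shared by $\Op(1)$ particles. Taking $k=\zeta_j$, we first get $\zeta_jv=j/\rho+\Op(\sqrt b)$. Then, by \eqref{e:md},
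\[
\zeta_jv=\frac{j-H(\lfloor j/\rho\rfloor)}{\rho}+\Op(\sqrt r)\qquad\forall\,j\le J .
\]
Put
\[
y_j=\Big\lfloor\frac{j-B^H(j/\rho)}{\rho}\Big\rfloor-r,\qquad k_j=\Big\lfloor\frac j{\rho v}\Big\rfloor .
\]
It follows that, on an $\cH_1$-measurable event of probability at least $1-Cb^{-\theta}$,
\begin{equation}\label{e:close}
|w_j(\zeta_j)-y_j|\le Cb^{1/2-\theta},\qquad|\zeta_j-k_j|\le b^{1-2\theta}\qquad\forall\,j\le J .
\end{equation}

\medskip\noindent\emph{Step 3: The particles seen by the second walker.}
Typically the walker $X'^{(0,\tau)}$ hits $b$ before time $2\tau$. We claim that typically it sees no $w_j$ with $j>J$ until then. If $\zeta_j>2\tau$, then $w_j(k)>\tau v-r>2b$ for all $k\in[\tau,2\tau]$. Otherwise, $w_j(\zeta_j)\ge\zeta_Jv-r-2\ge2b$ typically, and the particle moves by $\Op(\sqrt\tau)$ up to time $2\tau$. Since $\sqrt\tau\le n^{1/4+\delta/2}\ll b$, the claim follows.

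Thus $M'^{(0,\tau)}(b)$ typically equals a function $\Psi$ of $\cH_2$ and of $(w_j(k))_{k\ge\tau,\,j\le J}$. Given $\varepsilon>0$, we may take $|\Psi|\le n^\varepsilon\sqrt b$.

\medskip\noindent\emph{Step 4: Replacing the particles.}
Let $S$ denote a lazy walk from $0$. On \eqref{e:close}, and given $\cH_1\vee\cH_2$, the positions $w_j(\tau)$, $j\le J$, are independent with the laws of $w_j(\zeta_j)+S_{\tau-\zeta_j}$. Compare them with independent variables having the laws of $y_j+S_{\tau-k_j}$. All these durations exceed $\tau/2$. By Lemma~\ref{l:hel}, the squared Hellinger distance between the two product laws is at most
\[
CJ\,\frac{b^{1-2\theta}}\tau\le Cn^{(1/2+2\delta)(1-\theta)-1/2+\delta}\le Cn^{3\delta-\theta/2}=Cn^{-2\delta}.
\]
Their total variation distance is therefore at most $Cn^{-\delta}$. Couple the two families of positions optimally, and let them evolve identically after time $\tau$ when they agree. Let $\Psi^*$ be the value of $\Psi$ for the second family. Then $\P(\Psi^*\ne\Psi)\le Cn^{-\delta}$, because $b^{-\theta}\le n^{-\delta}$.

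The conditional law of the second family depends only on $B^H$. Since $B^M$, $B^H$ and $\cH_2$ are independent, $\Psi^*$ is independent of $B^M$. Hence $\E[B^M(b)\Psi^*]=0$. Finally, $M(b)$ and $B^M(b)$ are both $\prec\sqrt b$, and they differ by at most $Cb^{1/2-\theta}$ outside an event of probability $Cb^{-\theta}$. The expectation in the lemma is thus $\prec n^\varepsilon bn^{-\delta}$, and $\varepsilon$ is arbitrary.
\end{proof}

Let $\Gamma(\tau)$ be the matrix of second moments of $(M(b),M'^{(0,\tau)}(b))$. By \eqref{e:mean}, its diagonal entries are $\kappa^2b+\Op(b^{3/4})$. By symmetry, Lemma~\ref{l:core} also holds with $-\tau$ in place of $\tau$.

We also need a lower bound that is valid for small lags. For $|\tau|\le n^{1/2+\delta}$, \eqref{e:T3} gives
\[
M(b)-M'^{(0,\tau)}(b)=T(b)-\big(T'^{(0,\tau)}(b)-\tau\big)+\Op(n^{1/8+\delta/4}).
\]
The error is smaller than $\sqrt b$ by a power of $n$, and the two hitting times are independent given $\omega$. By Proposition~\ref{p:nondeg}(ii),
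\begin{equation}\label{e:lower}
\E\big[\big(M(b)-M'^{(0,\tau)}(b)\big)^2\big]\ge cb .
\end{equation}
In particular, $\kappa>0$, so $\hat\sigma>0$.

\subsection{A martingale for the pair}\label{ss:mart}

We reveal the environment from left to right. Give each particle the mark $\pi(w)=v\zeta_0(w)$, where $\zeta_0(w)$ is the first $k\in\Z$ with $w(k)\le kv$. Suppose that $w$ visits a point $(x,k)\in\Lambda$ with $x-kv\prec\sqrt n$. By \eqref{e:T2}, we first get $k-\zeta_0(w)\prec\sqrt n$, and then
\begin{equation}\label{e:mark}
\pi(w)-x\prec n^{1/4}.
\end{equation}

Let $K=\lceil n/b\rceil$ and $x_j=jb$. For $1\le j\le K$, let $\cG_j$ be generated by the particles with $\pi\le x_j$ and by the values of $U$ and $U'$ at sites $x\le x_j$. Let $\cG_0$ be trivial. Define the martingale
\[
Q_j=\E[M(x_K+a)\mid\cG_j]-\E M(x_K+a),
\]
and define $Q_j'$ from $M'$ in the same way.

\begin{lemma}\label{l:mart}
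We have $Q_j=M(x_j)+\Op(d)$, and likewise for $Q'_j$. For $1\le j<K$ there is a $\cG_j$-measurable integer
\[
\tau_j=Q_j'-Q_j+\Op(d)\prec\sqrt n
\]
such that the conditional covariance matrix of $(Q_{j+1}-Q_j,\,Q'_{j+1}-Q'_j)$ given $\cG_j$ is $\Gamma(\tau_j)+\Op(bn^{-\alpha})$.
\end{lemma}

\begin{proof}
Let $1\le j\le K$. By (a) and \eqref{e:mark}, typically $X$ sees only particles with $\pi\le x_j$ until it hits $x_j-a$. So $V(x_j-a)$ typically equals a $\cG_j$-measurable vector. Choose a $\cG_j$-measurable even integer $s_j$ that is typically within distance $2$ of $T(x_j-a)+2a/v-d/2$. By \eqref{e:md},
\[
T(x_j+a)=s_j+d/2+\Op(\sqrt a).
\]

Resample the particles and the uniform variables that generate $\cG_j$. This gives a copy $(\hat\omega,\hat U,\hat U')$ that is independent of $\cG_j$. Consider the walkers from $y_j^*=(x_j+a,s_j)$ and from $y_j^*+(0,d)$, until they hit $x_K+a$. By (a), \eqref{e:T1} and a union bound over starting points, they typically stay to the right of $x_j+a/2$, and they stay within $\Op(\sqrt n)$ of the line $x=kv$. By \eqref{e:mark} for $\omega$ and $\hat\omega$, they typically see no removed or inserted particle. Lemma~\ref{l:comp} gives
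\begin{equation}\label{e:fresh}
\E\big[\,|M(y)-M(x_j+a)-\hat M^{y_j^*}(y)|\ \big|\ \cG_j\big]\prec d\qquad\text{for }x_j+a\le y\le x_K+a .
\end{equation}
Take $y=x_K+a$. The conditional mean of $\hat M^{y^*_j}(y)$ is $\prec1$ by \eqref{e:mean}, and $M(x_j\pm a)-M(x_j)\prec\sqrt a$. This proves $Q_j=M(x_j)+\Op(d)$, which is trivial for $j=0$.

Now let $j<K$ and take $y=x_{j+1}+a$ in \eqref{e:fresh}. We obtain
\[
Q_{j+1}-Q_j=\hat M^{y_j^*}(x_{j+1}+a)+e_j,\qquad\E[|e_j|\mid\cG_j]\prec d,\qquad e_j\prec\sqrt b .
\]
Hence $\E[e_j^2\mid\cG_j]\prec d\sqrt b\prec bn^{-2\alpha}$. The same holds for the second walker, with a time $s_j'$ and the same $\hat\omega$. Given $\cG_j$, the two main terms have the matrix of second moments $\Gamma(\tau_j)$, where $\tau_j=s_j'-s_j$. The claim on the covariance follows from the Cauchy--Schwarz inequality.

Finally, $\tau_j=T'(x_j)-T(x_j)+\Op(\sqrt a)\prec\sqrt n$, and $H'(x_j)-H(x_j)\prec n^{1/8}$ by \eqref{e:T3}. Thus $\tau_j=Q'_j-Q_j+\Op(d)$.
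\end{proof}

\begin{lemma}\label{l:occ}
$\sum_{j=1}^{K-1}\P(|\tau_j|<n^{1/2-\delta})\prec Kn^{-\delta}$.
\end{lemma}

\begin{proof}
The martingale $\Delta_j=Q_j'-Q_j$ has increments $\prec\sqrt b$. By \eqref{e:lower} and Lemma~\ref{l:mart}, their conditional variance is typically at least $cb$ for $j\ge1$. Put $\ell=2n^{1/2-\delta}$. Let $f$ be the convex function with $f(0)=f'(0)=0$ and $f''=\mathbf 1_{[-2\ell,2\ell]}$.

The conditional mean of $f(\Delta_{j+1})-f(\Delta_j)$ given $\cG_j$ is always non-negative. Since $\sqrt b\ll\ell$, it is typically at least $cb/4$ on $\{|\Delta_j|\le\ell\}$. As $f(x)\le2\ell|x|$, we obtain
\[
\tfrac14cb\sum_{j=1}^{K-1}\P(|\Delta_j|\le\ell)\le\E f(\Delta_K)+1\prec\ell\sqrt n .
\]
The claim follows, because $\tau_j=\Delta_j+\Op(d)$ and $d\ll\ell$.
\end{proof}

\subsection{Conclusion}\label{ss:end}

By Lemmas~\ref{l:core} and \ref{l:mart}, the conditional covariance matrix in block $j\ge1$ is
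\[
\kappa^2b\,\mathrm{Id}+\Op(bn^{-\alpha})
\]
whenever $|\tau_j|\ge n^{1/2-\delta}$. In every block it is $\prec b$. By Lemma~\ref{l:occ}, the martingale $(Q_j,Q_j')/\sqrt{Kb}$ therefore satisfies the hypotheses of Lemma~\ref{l:lin}, with covariance $\kappa^2\,\mathrm{Id}$.

Let $\xi_n(t)=n^{-1/2}(X_{nt}-Z_{nt})$ for $t\in[0,1]$, and define $\xi_n'$ from $X'$ and the same $Z$. By \eqref{e:md}, \eqref{e:XZ} and Lemma~\ref{l:mart}, the law of $(\xi_n,\xi_n')$ is within $\Op(n^{-\alpha_1})$ of the law of $(\hat\sigma B,\hat\sigma B')$ in the bounded-Lipschitz distance, where $\alpha_1=\alpha/20$.

Let $\Phi\colon C([0,1])\to[-1,1]$ be $1$-Lipschitz, and put $\phi=\E\Phi(\hat\sigma B)$. The two walkers are independent given $\omega$, so
\begin{equation}\label{e:final}
\E\big[(E^\omega\Phi(\xi_n)-\phi)^2\big]=\E[\Phi(\xi_n)\Phi(\xi_n')]-2\phi\,\E\Phi(\xi_n)+\phi^2\prec n^{-\alpha_1},
\end{equation}
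uniformly in $\Phi$. Take $n_j=j^m$ with an integer $m\ge4/\alpha_1$. Apply the Borel--Cantelli lemma to a countable convergence-determining family of such $\Phi$. It shows that, for almost every $\omega$, the quenched law of $\xi_{n_j}$ converges to that of $\hat\sigma B$. For $n_{j-1}<n\le n_j$ we have
\[
\xi_n(t)=\sqrt{n_j/n}\;\xi_{n_j}(tn/n_j),
\]
and $n_j/n\to1$. So the convergence holds along the full sequence. It extends from $[0,1]$ to every bounded time interval by scaling, which proves \eqref{e:quenched}.

For \eqref{e:moments}, note that $\xi_n(1)\prec1$. Apply \eqref{e:final} to suitable multiples of $\xi(1)$ and $\xi(1)^2$, with $\xi(1)$ truncated at $\pm n^\varepsilon$. For $i=1,2$ this gives
\[
\E\big[\big(E^\omega\xi_n(1)^i-\E(\hat\sigma B_1)^i\big)^2\big]\prec n^{-\alpha_1}.
\]
By the Borel--Cantelli lemma, the difference is almost surely $O(n_j^{-\alpha_1/4})$ along $(n_j)$. For $n_{j-1}<n\le n_j$, \eqref{e:md} and \eqref{e:XZ} give $\xi_n(1)-\xi_{n_j}(1)\prec n^{-1/(2m)}$. Hence the first two quenched moments of these variables also differ by $\Op(n^{-1/(2m)})$. Negligible events have summable probabilities, so \eqref{e:moments} follows.

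Finally, suppose that \eqref{e:quenched} holds for $\omega$ and that the quenched laws of $(X_n-c_n)/\sqrt n$ are tight. Then
\[
\sup_n|Z_n-c_n|/\sqrt n<\infty .
\]
This is a tail event for the i.i.d.\ variables $N(x,0)$. If it had probability one, then $(Z_n-\tilde Z_n)/\sqrt n$ would be almost surely bounded for an independent copy $\tilde Z$ of $Z$. Since $v'\neq0$, that contradicts the law of the iterated logarithm. The event thus has probability zero, and Theorem~\ref{t:que} is proved.\qed

\appendix

\section{A martingale invariance principle with a rate}\label{a:lin}

The following form of Lindeberg's argument is used in Sections~\ref{ss:gauss} and \ref{ss:end}.

\begin{lemma}\label{l:lin}
Fix $\alpha>0$ and a covariance matrix $\Sigma$, and let $n^{2\alpha}\le K\le n$. Let $(S_j)_{0\le j\le K}$ be an $\R^2$-valued martingale with $S_0=0$ and increments $\prec K^{-1/2}$. Suppose that the conditional covariance matrices $\Sigma_j$ of the increments satisfy
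\[
\sum_j\E|\Sigma_j-\Sigma/K|\prec n^{-\alpha}.
\]
Let $\mathbf B$ be a Brownian motion with covariance $\Sigma$. Then
\[
\E\Phi\big((S_{Kt})_{t\le1}\big)-\E\Phi(\mathbf B)\prec n^{-\alpha/20},
\]
uniformly over $1$-Lipschitz functions $\Phi\colon C([0,1],\R^2)\to[-1,1]$.
\end{lemma}

\begin{proof}
Let $m=\lceil n^{\alpha/10}\rceil$. Replace both paths by their linear interpolations between the times $\lfloor iK/m\rfloor/K$, $0\le i\le m$. The error is $\prec m^{-1/2}$. Now $\Phi$ is a $\sqrt m$-Lipschitz function of the $m$ block increments, which form a vector in $\R^{2m}$. Convolve this function with a centred Gaussian density of variance $m^{-4}$ in each coordinate. This changes it by at most $C/m$, and bounds its second and third derivatives by $Cm^5$.

Replace the $K$ increments of $S$ by independent Gaussian vectors of covariance $\Sigma/K$, one at a time, beginning with the last. At each replacement, expand to second order and condition on the past. The first-order terms vanish, and the total error is $\prec m^5(n^{-\alpha}+K^{-1/2})\prec n^{-\alpha/2}$.
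\end{proof}

\section{Hellinger distance between heat kernels}\label{a:hel}

For laws $P,Q$ on a countable set, let $d_H(P,Q)^2=\sum_x(\sqrt{P(x)}-\sqrt{Q(x)})^2$. The metric $d_H$ dominates the total variation distance. Its square is jointly convex, and is subadditive under products.

\begin{lemma}\label{l:hel}
Let $S$ be a lazy walk from $0$. For $t\ge1$, $t'\ge0$ and $y\in\Z$, the laws of $S_t$ and $y+S_{t+t'}$ satisfy $d_H^2\le C(y^2+t')/t$.
\end{lemma}

\begin{proof}
Let $P_m$ be the binomial law with parameters $m$ and $\frac12$. Its squared distance from its shift by one is at most
\[
\sum_k\frac{(P_m(k)-P_m(k-1))^2}{P_m(k)+P_m(k-1)}=2\sum_kP_{m+1}(k)\Big(1-\frac{2k}{m+1}\Big)^2=\frac2{m+1}.
\]
The law of a lazy step dominates $c$ times the uniform law on $\{0,1\}$, where $c=\min(2q,1-q)$. Hence the law of $S_t$ is a mixture of translates of $P_m$, with $m$ binomial with parameters $t$ and $c$. By convexity, $d_H^2\le C/t$ for a shift by one. By the triangle inequality, $d_H^2\le Cy^2/t$ for a shift by $y$. Finally, regard the last $t'$ steps as an independent random shift, and use convexity again.
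\end{proof}

\end{document}
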